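\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\begin{frontmatter}

\title{Logistic maps with random delays: a square-root law for the onset of
steady-state synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaotic logistic maps that interact through randomly delayed links can settle
in a homogeneous steady state. Simulations indicate that the coupling needed
for this is set by the mean number of links per node, $b$, rather than by the
architecture. We derive the law behind this observation. For independent
delays with balanced parity, and degrees at least a fixed power of the
logarithm of the array size, we prove that the steady state becomes stable at
$\epsilon_c=\epsilon_0[1+(1+o(1))\sqrt\rho]$. Here $\epsilon_0$ depends only
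on the map, and $\rho$ is the largest eigenvalue of the adjacency matrix with
each link divided by the degrees of both its ends. For rings, rings with a
central node, Newman-Watts networks and Barab\'asi-Albert networks we show
that $\rho\sim1/b$. All four therefore have the critical connectivity
$b_c\sim(2\epsilon-1)^{-2}$ when the maps are fully chaotic. Other networks
obey the law with $\rho\not\sim1/b$. We also prove that, on any network, no
choice of delays stabilizes the steady state below
$\epsilon_0/(1+5/\sqrt{b_{\min}})$, where $b_{\min}$ is the smallest degree.
\end{abstract}

\end{frontmatter}

A large ensemble of nonlinear units can behave more simply than any of its
members. Neurons, lasers and chemical oscillators provide familiar examples,
and in all of them signals travel at finite speed. Networks of coupled maps
are the simplest setting in which to ask how such order depends on the wiring
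and on the transmission delays.

For a single common delay, Atay et al.~\cite{ajw} found that synchronization
depends strongly on the topology, and Atay and Karabacak~\cite{ak} expressed
the stability of the fixed point through the Laplacian spectrum. Masoller and
Mart\'{\i}~\cite{mm} discovered that random delays instead drive chaotic maps
to a homogeneous steady state. Mart\'{\i}, Ponce and Masoller~\cite{source}
simulated four topologies. They observed that this requires a minimum number
of neighbors, which falls as the coupling grows and is nearly the same for
all four. Further studies appear in \cite{pmm,ma}. Gong et al.~\cite{gong}
obtained a necessary condition for stability which, for many links, involves
only the delay probabilities. To our knowledge, the critical connectivity has
not been calculated, nor has it been shown why the mean degree controls it.
This paper does both, in the limit of large degree.

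The mechanism resembles that of May's stability criterion~\cite{may}: the
parities of the delays act as random signs on the links. The spectral radius
of a matrix with independent centered entries is governed by the largest
eigenvalue of its matrix of variances \cite{aek,hl,han}. In particular,
Han~\cite{han} gives upper bounds for sparse matrices, and a matching lower
bound for symmetric doubly stochastic variances. These theorems do not decide
the present question. Our matrix has a nonzero mean and depends on the
eigenvalue itself, and instability requires a root in a prescribed direction.
The matrix is not normal, so these features cannot be dismissed as small
perturbations, and we shall treat them exactly.

We consider the array of Ref.~\cite{source},
\begin{equation}\label{model}
x_i(t+1)=(1-\epsilon)f[x_i(t)]+\frac{\epsilon}{b_i}\sum_{j=1}^N
\eta_{ij}f[x_j(t-\tau_{ij})],
\end{equation}
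with $f(x)=ax(1-x)$, $3<a\le4$ and $0\le\epsilon\le1$. The adjacency matrix
$\eta$ is symmetric, with entries $0$ or $1$ and zero diagonal. The degrees
$b_i=\sum_j\eta_{ij}$ are positive, with mean $b$, and the delays are
nonnegative integers. At $x_0=1-1/a$ the slope of $f$ is $-q$, where $q=a-2$.
We call the steady state $x_i\equiv x_0$ \emph{stable} if all eigenvalues of
its Jacobian have modulus less than one, and \emph{unstable} if some
eigenvalue has modulus greater than one. Put $\epsilon_0=1-1/q$, which is
$1/2$ for $a=4$.

The network enters through
\[
Q_{ij}=\frac{\eta_{ij}}{\sqrt{b_ib_j}},\qquad S_{ij}=Q_{ij}^2,\qquad
s_i=\sum_jS_{ij},\qquad \bar s=\frac1N\sum_is_i .
\]
Let $\rho$ be the largest eigenvalue of $S$, and $\nu=\sqrt\rho$. Then
$\|Q\|=1$ and $1/N\le\bar s\le\rho\le1/b_{\min}$. Let $k$ be the smallest
even integer with $k\ge(\ln N)^2$. We take sequences of networks, with
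$N\to\infty$, that satisfy:
\begin{itemize}
\item[(N1)] $S_{ij}\le k^{-26}\rho$ for all $i,j$.
\item[(N2)] For a constant $K$, there is a vector $u$ with $1\le u_i\le K$
and $Su\le(1+1/k)\rho u$ componentwise.
\end{itemize}
The first condition asks for polylogarithmic degrees; its exponent is not
optimized. The second holds, for instance, if the leading eigenvector of $S$
has comparable components. They imply $s_i\le2K\rho$ and
$Q_{ij}\le k^{-13}\nu$. Hence $\rho\le k^{-13}\nu\|Q\|$, that is,
$\nu\le k^{-13}$.

The delays are independent for distinct ordered pairs $(i,j)$. Their common
law may depend on $N$ and is supported on $\{0,\dots,T\}$, with $T\le k$. Let
$\gamma(\zeta)=\E(-\zeta)^{-\tau}$, so that $\mu=\gamma(1)=\E(-1)^\tau$ is
the parity bias. We assume:
\begin{itemize}
\item[(D)] $\mu=o(\nu)$, and $|\gamma(\zeta)-\mu|\le\Gamma|\zeta-1|$ for
$|\zeta|\ge1$, where $\Gamma$ is a constant with $1/2\le\Gamma<1/(q-1)$.
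\end{itemize}
By the maximum principle it suffices to check the inequality on $|\zeta|=1$.
If $\tau$ is the sum of a nonnegative integer variable and an independent
fair $0/1$ variable, then $\gamma$ contains the factor $(1-1/\zeta)/2$, and
(D) holds with $\mu=0$ and $\Gamma=1/2$. This includes symmetric binomial
delays, and delays uniform on an even number of consecutive values.

Rounded Gaussian delays are included if their width grows slowly. Take mean
$\tau_0=\lceil2\ln N\rceil$ and variance $\ln N$, and condition on
$0\le\tau\le2\tau_0$. Before conditioning, Poisson summation gives
\[
\gamma(-e^{i\vartheta})=e^{-i\vartheta\tau_0}\sum_{l\in\mathbb Z}
N^{-(\vartheta+2\pi l)^2/2}\,
\frac{\sin(\vartheta/2+\pi l)}{\vartheta/2+\pi l}.
\]
Conditioning changes this function and its derivative by $O(N^{-2}\ln N)$.
Both are $O(1/N)$ for $\pi/2\le|\vartheta|\le\pi$, and the function tends to
zero uniformly away from $\vartheta=0$. So (D) holds with any admissible
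$\Gamma>1/2$.

Our main result locates the transition from both sides. Define
$\epsilon_1=(1+q)/[q(1+2\Gamma)]$, which lies between $\epsilon_0$ and $1$.

\begin{thm}\label{main}
Assume (N1), (N2) and (D). Fix $0<\delta<1$, and let $\epsilon$ depend on
$N$. With probability tending to one, the steady state is
\begin{itemize}
\item[(i)] unstable if $\epsilon\le\epsilon_0[1+(1-\delta)\sqrt\rho]$;
\item[(ii)] stable if
$\epsilon_0[1+(1+\delta)\sqrt\rho]\le\epsilon\le\epsilon_1-\delta$.
\end{itemize}
\end{thm}

We first evaluate $\rho$ for the four topologies of Ref.~\cite{source}. In the
ring, each node is linked to the same number of nearest neighbors on either
side. The second network adds a central node linked to all others. The
Newman-Watts network adds to the ring each missing link independently, with a
common probability. The Barab\'asi-Albert network grows from a complete graph
on $m+1$ nodes. Each new node selects $m$ distinct older nodes, with inclusion
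probabilities exactly proportional to their degrees and with negatively
associated selection indicators. The sampling rule analyzed in
Ref.~\cite{djr} has these properties. The delays are drawn after the network.

\begin{prop}\label{four}
Suppose that the expected mean degree is at least $(\ln N)^{53}$. With
probability tending to one, each of the four networks satisfies (N1) and
(N2), and $\rho=(1+o(1))/b$.
\end{prop}

For all four, therefore, the threshold in Theorem~\ref{main} and the
corresponding critical connectivity are
\begin{equation}\label{law}
\epsilon_c=\epsilon_0\Big[1+\frac{1+o(1)}{\sqrt b}\Big],\qquad
b_c\sim\Big(\frac{\epsilon_0}{\epsilon-\epsilon_0}\Big)^2 .
\end{equation}
For $a=4$ this is $b_c\sim(2\epsilon-1)^{-2}$ as $\epsilon\downarrow1/2$.

\begin{pf}
Since $\sum_ib_is_i=N$, the number $1/b$ is a weighted average of the $s_i$.
The eigenvalue $\rho$ also lies between their extremes. It is thus enough to
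show that $\max s_i/\min s_i=1+o(1/k)$ and that $b_{\min}\ge b/3$. Then (N2)
holds with $u_i=1$, and $S_{ij}/\rho=O(1/b)$ gives (N1).

In the ring $s_i=1/b$. With a central node, $s_i=(1+O(1/b))/b$ for every
node, the center included. In the Newman-Watts network, Chernoff's bound makes
all degrees equal up to a factor $1+O(\sqrt{\ln N/b})$.

In the Barab\'asi-Albert network $m\le b_{\min}\le b\le2m$. Label the nodes by
arrival, and let $b_l(t)$ be the degree of $l$ when there are $t$ nodes. Node
$t+1$ selects $l$ with probability $b_l(t)/h_t$, where $h_t=2t-m-1$. Put
$w_t=1$ for $t\le m+1$ and $w_{t+1}=w_t(1+1/h_t)$ thereafter, so that
$w_t^2=(1+O(1/m))h_t/m$ for $t\ge m+1$.

From $t=\max(l,m+1)$ on, $Z_t=w_lb_l(t)/(mw_t)$ is a martingale starting at
$1$. Its increments are at most $1/m$ in modulus. Their conditional variances
are at most $Z_t(w_l/m)(w_t^{-1}-w_{t+1}^{-1})$, and these sum to at most
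$2/m$ while $Z_t\le2$. Let $\xi=\sqrt{\ln N/m}$. By Freedman's
inequality~\cite{freedman} and a union bound, with probability $1-o(1)$,
\[
b_l(t)=(1+O(\xi))\,m\,w_t/w_l\qquad\text{for all } l,t .
\]
Consider $\sum_j\eta_{ij}w_j$, stopping the growth if this estimate fails.
Each node arriving after $\max(i,m+1)$ contributes a conditional mean
$w_{t+1}b_i(t)/h_t=(1+O(\xi))/w_i$. For $i>m+1$ the older nodes contribute a
conditional mean $\sum_{l<i}w_lb_l(i-1)/h_{i-1}=(1+O(\xi))\,i/w_i$. For
$i\le m+1$ the initial clique contributes $m$. The total is
$(1+O(\xi))N/w_i$, and each summand is at most $w_N=O(N/(mw_i))$.

Freedman's inequality for the later nodes, and Chernoff's bound for the
negatively associated older ones, give $\sum_j\eta_{ij}w_j=(1+O(\xi))N/w_i$
for all $i$, with probability $1-o(1)$. Hence $s_i=(1+O(\xi))N/(mw_N)^2$. The
leading term does not depend on $i$, and $\xi=o(1/k)$. \qed
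\end{pf}

The mean degree is not the right parameter for every network. Take a bipartite
network with degrees $b'$ on one side and $b''$ on the other, both at least
$(\ln N)^{53}$ and of bounded ratio. It satisfies (N1) and (N2), with
$1/\rho=\sqrt{b'b''}$, whereas $b=2b'b''/(b'+b'')$. When $b'/b''$ stays away
from $1$, it is stabilized by a weaker coupling than a ring with the same $b$.

We now prepare the proof of Theorem~\ref{main}. Let $A=(1-\epsilon)q$ and
$B=\epsilon q$, so that $1-A=q(\epsilon-\epsilon_0)$. Perturbations of the
steady state proportional to $(-\zeta)^t$, with the $i$th component rescaled
by $\sqrt{b_i}$, lead to
\[
F(\zeta)=\det[(\zeta-A)I-BM(\zeta)]=0,\qquad
M_{ij}(\zeta)=Q_{ij}(-\zeta)^{-\tau_{ij}} .
\]
The monic polynomial $\zeta^{NT}F(\zeta)$ has roots $\zeta_l$, and the
$-\zeta_l$ are the eigenvalues of the Jacobian. Write
\[
W=\frac{BM}{\zeta-A},\quad G=(I-W)^{-1},\quad Y=W-\E W,\quad
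y=\frac{B\nu}{|\zeta-A|},\quad\theta=\frac{B\gamma(\zeta)}{\zeta-A}.
\]
Then $\E W=\theta Q$, and $|W_{ij}|\le k^{-13}y$ for $|\zeta|\ge1$. For
$|\zeta|\ge3$ we have $\|W\|<1$, so there are no roots there. Below, $N$ is
large, and $C,c$ denote positive constants independent of $N$.

We use one result from random matrix theory, due to Brailovskaya and van
Handel~\cite[Sec.~2]{bvh} and resting on \cite{bbvh}. Let $H=H_0+\sum Z_i$ be
a $d\times d$ Hermitian matrix, with $H_0$ deterministic and the $Z_i$
independent, Hermitian and centered, with $\|Z_i\|\le R_H$. Let
$\sigma_H^2=\|\E(H-H_0)^2\|$, and let $v_H^2$ be the norm of the covariance
matrix of the entries. Let $H_{\rm free}$ be the matrix whose entries form a
semicircular family with the same means and covariances. Then, with
probability at least $1-2de^{-t}$, every eigenvalue of $H$ is within
\begin{equation}\label{bvh}
C\big[(\sigma_Hv_H)^{1/2}(\ln d)^{3/4}+v_Ht^{1/2}
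+R_H^{1/3}\sigma_H^{2/3}t^{2/3}+R_Ht\big]
\end{equation}
of the spectrum of $H_{\rm free}$. Moreover $\|H_{\rm free}-H_0\|\le2\sigma_H$.

\begin{lem}\label{res}
Assume (N1), (N2) and $\epsilon\ge\epsilon_0/2$, and fix $\theta_0<1$. Let
$\Omega$ be the set of $\zeta$ with $1\le|\zeta|\le3$, $y\le(1+1/k)^{-1}$ and
$|\theta|\le\theta_0$. With probability at least $1-e^{-k^3/2}$, throughout
$\Omega$ the matrix $G$ exists and
\begin{equation}\label{good}
\|G\|\le Ck^2,\qquad\max_{i,j}|(G-I)_{ij}|\le k^{-8},\qquad\|Y\|\le Cy .
\end{equation}
\end{lem}

\begin{pf}
Fix $\zeta\in\Omega$, and put $D=I-\theta Q$ and $R=D^{-1}$. Then
$\|R\|\le C$. The rows and columns of $R-I=\theta QR$ have Euclidean norm at
most $C\nu$, so
\begin{equation}\label{Rrow}
\sum_l|R_{li}|^2u_l\le(1+C\nu)u_i .
\end{equation}
Also $\E|Y_{ij}|^2\le(1+1/k)^{-2}S_{ij}/\rho$.

We realize the semicircular model on the full Fock space~\cite{ns}, whose
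creation operators obey $\ell(g)^*\ell(g')=\E[\bar gg']$. With $E_{ij}$ the
matrix units,
\[
Y_{\rm free}=L+\tilde L^*,\qquad L=\sum E_{ij}\otimes\ell(Y_{ij}),\qquad
\tilde L=\sum E_{ji}\otimes\ell(\bar Y_{ij}).
\]
For a matrix $Z$ with scalar entries, $L^*ZL$ is diagonal, with $j$th entry
$\sum_i\E|Y_{ij}|^2Z_{ii}$. By (\ref{Rrow}) and (N2), the positive map
$Z\mapsto(RL)^*Z(RL)$ sends $\mathrm{diag}(u)$ to at most
$(1-1/(2k))\,\mathrm{diag}(u)$. Therefore $\|(RL)^j\|^2\le K(1-1/(2k))^j$, and
the Neumann series gives $\|(D-L)^{-1}\|\le Ck$. The same argument for the
adjoint gives $\|(D-\tilde L^*)^{-1}\|\le Ck$. Now
\[
D-Y_{\rm free}=(D-\tilde L^*)R(D-L)-\tilde L^*RL .
\]
The last term has entries $\E[Y_{ij}^2]R_{ji}$. By the Cauchy-Schwarz
inequality its absolute row and column sums, and hence its norm, are at most
$Ck^{-13}$. Thus $\|(D-Y_{\rm free})^{-1}\|\le Ck^2$.

Apply (\ref{bvh}) with $t=k^3$ to the Hermitian matrix with off-diagonal
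blocks $D-Y$ and $(D-Y)^*$. Here $\sigma_H\le C$ and $v_H,R_H\le Ck^{-13}$, so
the error is $O(k^{-7/3})=o(k^{-2})$. This proves $\|G\|\le Ck^2$. Applying
(\ref{bvh}) in the same way to $Y/y$ gives $\|Y\|\le Cy$.

Let $G^{(i)}$ be the inverse of $I-W$ with row and column $i$ deleted. The
argument above applies to this submatrix too, so $\|G^{(i)}\|\le Ck^2$. If
$\mathbf a$ and $\mathbf c$ are row and column $i$ of $W$, without the
diagonal entry, then
\[
G_{ii}=(1-\mathbf aG^{(i)}\mathbf c)^{-1},\qquad
G_{ij}=G_{ii}(\mathbf aG^{(i)})_j\quad(j\ne i).
\]
The row $\mathbf a$ is independent of $(G^{(i)},\mathbf c)$, and
$\|\mathbf c\|\le C$, $\|\E\mathbf a\|\le C\nu$. Its entries are independent
and bounded by $k^{-13}$. By Hoeffding's inequality, its product with a fixed
vector of norm $Ck^2$ is $O(k^{-19/2})$, except with probability $4e^{-k^3}$.
This proves the entrywise bound, with room to spare.

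Finally, on $\Omega$ the matrices $W$ and $Y$ are Lipschitz in $\zeta$ with
constant $N^C$, and $y\ge N^{-1}$. A union bound over a net of $N^C$ points
makes all the estimates uniform. \qed
\end{pf}

We turn to weak coupling. Sufficiently far below $\epsilon_0$ there is an
obstruction that needs neither randomness nor assumptions on the network.

\begin{thm}\label{nogo}
For every network and every choice of delays, the steady state is unstable if
$\epsilon\le\epsilon_0/(1+5\sqrt{\bar s})$. In particular, it is unstable if
$\epsilon\le\epsilon_0/(1+5/\sqrt{b_{\min}})$.
\end{thm}

\begin{pf}
The case $\epsilon=0$ is trivial. For $\epsilon>0$ put $\omega=B\sqrt{\bar s}$,
and define $\alpha>\beta\ge0$ by $\alpha\pm\beta=\sqrt{(A\pm1)^2+\omega^2}$.
Since $M$ has zero diagonal, the arithmetic-geometric mean inequality for
singular values gives
\[
|F(\zeta)|^{2/N}\le|\zeta-A|^2+\omega^2\qquad(|\zeta|\ge1).
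\]
On the unit circle the right side equals $|\alpha-\beta/\zeta|^2$. Suppose
that the steady state is not unstable. Then
\[
\Psi(\zeta)=\ln|\alpha-\beta/\zeta|-N^{-1}\ln|\zeta^{-N}F(\zeta)|
\]
is harmonic for $|\zeta|>1$, including infinity, where it equals $\ln\alpha$.
It is nonnegative, by the maximum modulus principle.

The hypothesis says that $A-1\ge5\omega$. Then $1<A\le2$, $\beta\le1$ and
$A\le\alpha\le A[1+\omega^2/(2(A^2-1))]$. Since $|F(A)|^{1/N}\le\omega$,
\[
\Psi(A)\ge\ln\frac{\alpha A-\beta}{\omega}\ge\ln\frac{A^2-1}{\omega}
\ge\ln10>2.3 .
\]
On the other hand, Harnack's inequality and $\ln A\le(A-1)/\sqrt A$ give
\[
\Psi(A)\le\frac{A+1}{A-1}\ln\alpha\le\frac{A+1}{\sqrt A}
+\frac{\omega^2}{2(A-1)^2}\le\frac3{\sqrt2}+\frac1{50}<2.2 .
\]
This is a contradiction. \qed
\end{pf}

\begin{pf*}{Proof of Theorem \ref{main}(i).}
By Theorem~\ref{nogo} we may assume $-5B\nu\le1-A\le(1-\delta)B\nu$, so that
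$B\to q-1$. Let $\Theta_n=\sum_l\zeta_l^n$. If the steady state is not
unstable, then $\Psi\ge0$ as above, and
\[
\Psi=\ln\alpha+\mathrm{Re}\sum_{n\ge1}
\frac{\Theta_n/N-(\beta/\alpha)^n}{n\zeta^n}.
\]
The coefficients of a nonnegative harmonic function are at most twice its
mean. As $\ln\alpha\le C\nu$, we conclude that
\begin{equation}\label{small}
\text{not unstable}\quad\Longrightarrow\quad
|\Theta_n|\le CN(1+n\nu)\ \text{ for all } n\ge1 .
\end{equation}
We shall show that (\ref{small}) is violated with high probability.

Choose $c_0>0$ and $\theta_0$ with $(q-1+c_0)\Gamma<\theta_0<1$. Call a
configuration of delays \emph{good} if (\ref{good}) holds on $\Omega$. Let
$r_1=1+C_1\nu$, with $C_1$ a large constant. By (D), the annulus
$r_1\le|\zeta|\le3$ lies in $\Omega$.

\emph{The case $A-1\ge c_0\nu$.} For a good configuration,
\[
\Theta_n=\frac1{2\pi i}\oint_{|\zeta|=r_1}
\frac{\zeta^n\,\tr[G(I-BM')]}{\zeta-A}\,d\zeta .
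\]
Here $|N^{-1}\tr G-1|\le k^{-8}$ and
$N^{-1}|\tr GM'|\le\|G\|T\sqrt{\bar s}\le k^{-9}$. Also
$\oint|d\zeta|/|\zeta-A|\le C\ln N$. Hence $\Theta_n/N=A^n+O(k^{-7}r_1^n)$.
Take $n=\lceil C_2/\nu\rceil$. The error tends to zero and
$A^n\ge e^{c_0C_2/2}$, which violates (\ref{small}) if the constant $C_2$ is
large.

\emph{The case $A-1<c_0\nu$.} Now instability must come from the
fluctuations of the delays. Put
\[
r=A+(1+1/k)B\nu\ge1+\delta B\nu,\qquad p=1-A/r,\qquad n=\lfloor k/p\rfloor .
\]
We have $r\le r_1$, and $n$ is of order $k/\nu$. For $0\le A<1$,
\begin{equation}\label{geom}
|\zeta-1|\le\frac{2|\zeta-A|}{1+A}\qquad(|\zeta|\ge1).
\end{equation}
This follows from $|\zeta-A|^2=(1-A)^2+A|\zeta-1|^2$ on the unit circle and
the maximum principle. For $A\ge1$ and $|\zeta|\ge r$ we have instead
$|\zeta-1|\le(1+c_0/B)|\zeta-A|$. In either case (D) shows that the annulus
$r\le|\zeta|\le3$ lies in $\Omega$.

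Define
\[
\LL[g]=\frac n{2\pi i}\oint_{|\zeta|=r}(\zeta/r)^ng(\zeta)\frac{d\zeta}\zeta .
\]
On this circle $|\zeta-A|^2\ge c(\nu^2+(\arg\zeta)^2)$. Consequently
\begin{equation}\label{Lbound}
|g|\le y^2\ \Rightarrow\ |\LL[g]|\le Ck,\qquad
|g|\le y\ \Rightarrow\ |\LL[g]|\le Ck\ln N .
\end{equation}
For a good configuration, integration by parts gives
\begin{equation}\label{U}
r^{-n}\Theta_n=N(A/r)^n-\LL[\ln\det(I-W)],
\end{equation}
with the branch of the logarithm that vanishes at infinity. If the steady
state is not unstable, (\ref{small}) bounds this quantity by $CNke^{-ck}$,
which is $o(k^{-4})$. The next four steps show that such small values are
improbable.

\emph{Step 1: reduction to low degree.} Call a configuration \emph{nearby} if
it is obtained from a good one by changing at most two delays, or the delays
along one directed cycle. Such a change alters $W$ by at most $4k^{-13}y$ in
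norm. So (\ref{good}) persists, with doubled bounds, also when the altered
entries are interpolated linearly. Formula (\ref{U}) persists too, and the
logarithm varies continuously under the interpolation.

If $C_1$ is large, then $\|RY\|\le1/2$ on $|\zeta|=r_1$ for all nearby
configurations. Move the contour in (\ref{U}) to that circle and replace
$\ln\det(I-W)$ by
\[
\ln\det D-\sum_{j=1}^{k^2}\frac{\tr(RY)^j}{j}.
\]
This defines a real random variable $U$ for \emph{all} configurations. It is a
sum of terms that each involve at most $k^2$ delays. Since
$(r_1/r)^n\le e^{Ck}$,
\[
|U-r^{-n}\Theta_n|\le e^{-k^2/2}\ \text{ on nearby configurations},\qquad
|U|\le N^{Ck^2}\ \text{ always}.
\]
Because $\ln N\le\sqrt k$, configurations that are not good contribute at most
$e^{-k^3/3}$ to the expectations in Steps 2 and 3.

\emph{Step 2: the variance $\kappa^2=\Var U$ is at least $c$.} We project on
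long cycles, which play a similar role for independent entries in
Ref.~\cite{bcg}. For an ordered link $e$, let
$\phi_e=[(-1)^{\tau_e}-\mu]/\sqrt{1-\mu^2}$. Products of the $\phi_e$ over
distinct sets of links are orthonormal.

Fix a directed cycle $\mathcal C$ through $k$ distinct nodes. Let primes refer
to an independent copy of the delays, and let $\nabla_eU$ be $U$ minus its
value with $\tau_e$ replaced by $\tau'_e$. Then
\begin{equation}\label{coef}
\E\Big[U\prod_{e\in\mathcal C}\phi_e\Big]
=\E\Big[\prod_{e\in\mathcal C}\frac{\phi_e-\phi'_e}2\cdot
\Big(\prod_{e\in\mathcal C}\nabla_e\Big)U\Big].
\end{equation}
We have $\partial\ln\det(I-W)/\partial W_{ij}=-G_{ji}$ and
$\partial G_{lm}/\partial W_{ij}=G_{li}G_{jm}$. So the mixed derivative of
$-\ln\det(I-W)$ in the $k$ entries of $\mathcal C$ is a sum over the cyclic
orderings of these links. Each ordering gives a different term of the
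permanent of $G$ restricted to the nodes of $\mathcal C$, and the natural
ordering gives the diagonal term. The derivative therefore differs from $1$
by at most $(1+2k^{-7})^k-1\le3k^{-6}$. Integrating it over the interpolation
yields, for good configurations,
\[
\Big(\prod_{e\in\mathcal C}\nabla_e\Big)[-\ln\det(I-W)]
=(1+O(k^{-6}))\prod_{e\in\mathcal C}(W_e-W'_e).
\]
Put $\chi(\zeta)=\E[\phi_e(-\zeta)^{-\tau_e}]$. Then
\[
\tfrac12\E[(\phi_e-\phi_e')(W_e-W_e')]=\frac{BQ_e\chi}{\zeta-A},\qquad
\tfrac12\E|(\phi_e-\phi_e')(W_e-W_e')|\le\frac{Q_e}\nu\,y,
\]
the second relation by the Cauchy-Schwarz inequality. The errors from Step~1
are negligible compared with $\prod(Q_e/\nu)\ge N^{-k}$. By (\ref{Lbound}),
expression (\ref{coef}) thus equals
\[
\prod_{e\in\mathcal C}\frac{Q_e}\nu\cdot
\Big\{\LL\Big[\Big(\frac{B\nu\chi}{\zeta-A}\Big)^k\Big]+O(k^{-5})\Big\}.
\]
On the contour, $|\chi|\le1$ and $|\chi-1|\le T|\zeta-1|+\mu^2\le Ck\nu/y$.
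Replacing $\chi$ by $1$ therefore costs $O(k^3\nu)$. The residue theorem and
Stirling's formula give
\[
\LL\Big[\Big(\frac{B\nu}{\zeta-A}\Big)^k\Big]
=k\,(1+1/k)^{-k}\binom nkp^k(1-p)^{n-k}\ge c\sqrt k .
\]
By Bessel's inequality,
$\kappa^2\ge ck\sum_{\mathcal C}\prod_{e\in\mathcal C}(S_e/\rho)$.

It remains to compare this sum with $\tr S^k$, which counts all closed walks.
The argument is of the kind used by Janzer~\cite{janzer}. Let
$m_j(i)=(|S|^j)_{ii}$, where $|S|=(S^2)^{1/2}$. These moments are log-convex
in $j$, and $m_2(i)\le Ck^{-26}\rho^2$. Closed walks of length $k$ that repeat
a node have total weight at most
\[
k^2\max_{2\le j\le k-2}\sum_im_j(i)m_{k-j}(i)
\le k^2\sum_im_2(i)m_{k-2}(i)\le Ck^{-24}\rho^2\,\tr S^{k-2}.
\]
As $k$ is even, $\tr S^k\ge\rho^k$, and H\"older's inequality gives
$\rho^2\,\tr S^{k-2}\le N^{2/k}\,\tr S^k$. The repeating walks are thus a
vanishing fraction of the total. Hence
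$k\sum_{\mathcal C}\prod S_e\ge\rho^k/2$, and $\kappa^2\ge c$.

\emph{Step 3: the gradient is rarely small.} We control the gradient by the
operator norm of the second differences, following the idea of Chatterjee's
second-order Poincar\'e inequality~\cite{chatterjee}. Let $P_t$ be the
probability of the delay $t$, and let $\tau^{e,t}$ be the configuration with
$\tau_e$ set to $t$. Define
\[
g_{e,t}=\sqrt{P_t}\,[U(\tau^{e,t})-U(\tau)],\qquad V=\|g\|,
\]
\[
\mathcal H_{(e',t'),(e,t)}=\sqrt{P_{t'}}\,[g_{e,t}(\tau)-g_{e,t}(\tau^{e',t'})].
\]
Suppose that $\tau$ is good. Setting the delay on $e=(i,j)$ to $t$ adds to
$W_{ij}$ a number $d$ with $|d|\le2k^{-13}y$, and multiplies $\det(I-W)$ by
$1-dG_{ji}$. So (\ref{Lbound}) gives
\begin{equation}\label{first}
|U(\tau^{e,t})-U(\tau)|\le k^{-4}.
\end{equation}
In particular, the blocks of $\mathcal H$ with $e=e'$ have norm at most
$k^{-4}$.

For $e'=(i',j')\ne e$, with corresponding increment $d'$, the mixed difference
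of $\ln\det(I-W)$ is
\[
\ln(1-\tilde d\,\tilde d'\,G_{ji'}G_{j'i}),\qquad
\tilde d=\frac{d}{1-dG_{ji}},\quad\tilde d'=\frac{d'}{1-d'G_{j'i'}} .
\]
The array $G_{ji'}G_{j'i}$ is a submatrix of the linear map
$Z\mapsto(GZG)^{\mathsf T}$, so its norm is at most $\|G\|^2$. With the weights
$\sqrt{P_tP_{t'}}$, the linear term of the logarithm has norm at most
$Ck^{-26}y^2\|G\|^2$. Deleting the diagonal blocks at most doubles this. The
remainder of the logarithm is bounded by the squared modulus of the linear
term. The row and column sums of $|G_{ji'}G_{j'i}|^2$ are at most $\|G\|^4$,
so the remainder has still smaller norm. Applying (\ref{Lbound}) and Step~1,
we obtain $\|\mathcal H\|\le2k^{-4}$.

By convexity of the norm, $\sqrt{P_{t'}}[V(\tau)-V(\tau^{e',t'})]$ is at most
the $(e',t')$ component of $\mathcal Hg/V$ when $V>0$. The Efron-Stein
inequality, in its one-sided and usual forms \cite[Thm.~3.1]{blm}, now gives
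\[
\Var V\le\E\sum_{e',t'}P_{t'}[V(\tau)-V(\tau^{e',t'})]_+^2
\le\E\|\mathcal H\|^2\le Ck^{-8},\qquad\E V^2\ge2\kappa^2 .
\]
By Step~2 and Chebyshev's inequality, $\Pr(V<\kappa)\le Ck^{-8}$.

\emph{Step 4: $U$ is rarely small.} Let $\E_e$ average over $\tau_e$, and put
$\mathcal N=\sum_e(1-\E_e)$. This operator multiplies by $j$ the component of
order $j$ in the orthogonal (Hoeffding) decomposition of a function of the
delays. The components of $U$ have order at most $k^2$, so
$\E|\mathcal NU|\le k^2\kappa$.

Let $\psi(x)$ be $k^4x/2$, clipped to $[-1,1]$. Let $\mathcal A$ be the event
that the configuration is good and the steady state is not unstable. On
$\mathcal A$ we have $|U|\le k^{-4}$. By (\ref{first}), a change of one delay
then keeps $U$ in the interval where $\psi$ is linear. Since $\psi$ is
nondecreasing,
\[
k^2\kappa\ge\E[\psi(U)\mathcal NU]
=\frac12\sum_e\E[\nabla_e\psi(U)\,\nabla_eU]
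\ge\frac{k^4}4\,\kappa^2\Pr(\mathcal A,\,V\ge\kappa).
\]
Steps 2 and 3 give $\Pr(\mathcal A)\le Ck^{-2}$. The configuration is good
with probability tending to one, and part (i) follows. \qed
\end{pf*}

For strong coupling, Lemma~\ref{res} already contains the answer.

\begin{pf*}{Proof of Theorem \ref{main}(ii).}
The lower bound on $\epsilon$ gives $1-A\ge(1+\delta/2)B\nu$. Hence
$y\le(1+1/k)^{-1}$ whenever $|\zeta|\ge1$. By (D) and (\ref{geom}), for the
same $\zeta$,
\[
|\theta|\le\frac{2B\Gamma}{1+A}+\frac{|\mu|}\nu .
\]
The first term increases with $\epsilon$ and equals $1$ at $\epsilon_1$. The
second tends to zero. So, for a suitable $\theta_0<1$, the set $\Omega$ is the
whole annulus $1\le|\zeta|\le3$. By Lemma~\ref{res}, with probability at least
$1-e^{-k^3/2}$ there is no root with $|\zeta|\ge1$. \qed
\end{pf*}

When $\Gamma=1/2$, the upper limit $\epsilon_1=(1+q)/(2q)$, equal to $3/4$ for
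$a=4$, cannot be raised for general networks. On a bipartite network the
nonnegative matrix $M(-z)$, $z\ge1$, has the eigenvalue $-\lambda(z)$, where
$\lambda(z)$ is its Perron root and $\lambda(1)=1$. For $\epsilon>\epsilon_1$
we have $B>1+A$. Then $B\lambda(z)=z+A$ has a solution $z>1$, and the steady
state is unstable for all delays.

In summary, the onset of steady-state synchronization under random delays is
determined by one number, the largest eigenvalue of $\eta_{ij}/(b_ib_j)$. This
number is asymptotic to $1/b$ for rings, rings with a center, small-world
networks and scale-free networks. That explains the agreement among topologies
reported in Ref.~\cite{source} and yields the law (\ref{law}). On these
networks, no other choice of delays can lower the threshold by more than a
constant times $b^{-1/2}$.

These results concern the local stability of the steady state, and not its
basin or time-dependent synchronized states. Theorem~\ref{main} is asymptotic
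and does not cover bounded degrees. It also requires a parity bias small
compared with $\sqrt\rho$, so a fixed delay law with nonzero bias falls
outside it as $b\to\infty$. Theorem~\ref{nogo} holds for all sizes, degrees
and delays.

\end{document}
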